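# A Short Proof of the Trade-off for Small-Error Quantum Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buhrman, Cleve, de Wolf and Zalka determined how many quantum queries are needed to search $N$ items with error $\varepsilon$ when at least $t$ of them are solutions. This also gives the quantum cost of amplifying a one-sided-error algorithm. We give a shorter, self-contained proof for the whole range of parameters. The lower bound no longer needs the Coppersmith–Rivlin inequality or Chebyshev polynomials. It follows from the binomial theorem and the maximum modulus principle, with explicit constants. The upper bound comes from a single loop whose cost telescopes to the answer.

## 1 Motivation and summary of the proof

The error of a randomized algorithm can be reduced by running it many times, and a quantum computer can sometimes manage with fewer runs. Buhrman, Cleve, de Wolf and Zalka [7] found the optimal number of runs in the case of one-sided error.

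Let $A:\{0,1\}^n\times S\to\{0,1\}$ be an algorithm whose second argument is a uniformly random seed. It *$(0,q)$-computes* $f$ if it never accepts an input $w$ with $f(w)=0$, and accepts each $w$ with $f(w)=1$ with probability at least $q$. An *amplifier* is a quantum algorithm that, given any such $A$ as a black-box, $(0,1-\varepsilon)$-computes the same function. Throughout, $L=\ln(1/\varepsilon)$.

**Theorem 1 ([7, Theorem 1]).** *Fix $\eta\in(0,1)$. Let $N=|S|$, $0<q\le\eta$ and $2^{-N}\le\varepsilon\le\eta$. The number of calls to $A$ made by an optimal amplifier is*
$$
\Theta\Big(\sqrt N\big(\sqrt{L+qN}-\sqrt{qN}\,\big)\Big),\tag{1}
$$
*with constants depending only on $\eta$.*

In [7], the condition $q\le\eta$ appears in Theorem 4, from which (1) is derived, and the condition $\varepsilon\le\eta$ is tacit. Neither can be dropped. For $q=1-1/N$ and $\varepsilon=2^{-N}$, two calls suffice while (1) is $\Theta(N)$. For $q=1/N$ and $\varepsilon=1-1/\sqrt N$, the bound (1) is $O(1)$, but $O(1)$ calls give success probability only $O(1/N)$ [3].

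The hard half of the theorem is the lower bound. The proof in [7] averages the acceptance probability over strings of equal Hamming weight. This gives a polynomial that is controlled only at integer points. A theorem of Coppersmith and Rivlin [8], the subject of a separate paper, bounds it between those points. The extremal property of Chebyshev polynomials then bounds it at zero. We know of no simpler proof of the full bound, and Somma and de Wolf [13, Section 3] still take this route in 2026. Bogdanov, Mande, Thaler and Williamson [4] have a short dual-polynomial proof for the case $q=1/N$, but it does not give the dependence on $q$.

We average over *independent* input bits instead. Their bias is a real parameter, so there are no gaps between integers to fill. The random input may now violate the promise. However, even then the algorithm rejects with probability at most 1, a fact that the proof in [7] does not use. It is therefore enough to keep to biases for which a violation is rarer than an error. This one requirement produces both terms of $L+qN$.

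The tools themselves are known. Averaging over independent bits is folklore; see Kretschmer [10], who traces it to Shi. Aaronson, Kothari, Kretschmer and Thaler [1], and later Nirkhe [11], combine it with polynomial growth estimates to prove QMA lower bounds for approximate counting. Those are the closest arguments to ours that we know. Bounding polynomial growth through the substitution $(z+1/z)/2$ is Bernstein's classical argument (see [12]). Our contribution is to show that these tools give the entire trade-off, so that the Coppersmith–Rivlin theorem can be removed.

For the upper bound, [7] uses one algorithm for few solutions and another for many. We keep their idea of trying successive values for the number of solutions, and their ingredients, exact and randomized Grover search [5, 6, 9]. Running both searches in every round removes the case distinction.

## 2 Basic definitions and notation

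The input is a string $x\in\{0,1\}^N$ of Hamming weight $|x|$. A *solution* is an index $j$ with $x_j=1$. A query is the unitary $|j,b\rangle\mapsto|j,b\oplus x_j\rangle$, acting as the identity on any workspace. A $T$-query algorithm starts in a fixed state, interleaves $T$ queries with unitaries independent of $x$, and measures. As usual, this model includes coin flips and intermediate measurements.

Let $1\le t\le N$ be an integer and let $0<\varepsilon<1$.

- A *$(t,\varepsilon)$-test* always rejects $x=0^N$, and rejects each $x$ with $|x|\ge t$ with probability at most $\varepsilon$.
- A *$(t,\varepsilon)$-search* outputs either a solution or "no". For each $x$ with $|x|\ge t$, it outputs "no" with probability at most $\varepsilon$.

A search is also a test, if "no" is read as rejection. Allowing a search to output an unchecked index saves at most one query. This affects only constant factors, except in the trivial case $t/N\ge1-\varepsilon$, where a blind guess works.

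We use one fact from analysis, the maximum modulus principle: if $g$ is a complex polynomial and $|z_0|\le1$, then $|g(z_0)|\le\max_{|z|=1}|g(z)|$.

## 3 The tight trade-off for quantum search

We prove a lower bound for tests and an upper bound for searches, and then compare them.

**Theorem 2.** *Every $(t,\varepsilon)$-test with $T$ queries satisfies*
$$
L\le 8T\big(y+\sqrt{2y}\,\big),\qquad\text{where } y=\frac{t+L}{N-t+1}.
$$

**Proof.** *The polynomial.* We start as in Beals et al. [2]. A query replaces the amplitude $\alpha_{j,b}$ by $(1-x_j)\alpha_{j,b}+x_j\alpha_{j,1-b}$, so the final amplitudes are polynomials in $x$ of degree at most $T$. Using $x_j^2=x_j$, the rejection probability is thus a real multilinear polynomial $P(x)$ of degree at most $2T$. Put
$$
R(c)=P(1-c^2,\dots,1-c^2).
$$
This is an even polynomial of degree at most $4T$, and $R(1)=P(0^N)=1$.

*It is small on an interval.* Let $0\le c\le e^{-y}$, and let each $x_j$ independently be 1 with probability $1-c^2$. By multilinearity, $R(c)=\mathbb E[P(x)]$. By the binomial theorem,
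$$
\Pr[|x|<t]=\sum_{k<t}\binom Nk(1-c)^kc^{N-k}\cdot(1+c)^kc^{N-k}
\le 2^{t-1}c^{N-t+1}\le 2^{t-1}e^{-t-L}\le\frac\varepsilon2 .
$$
We have $0\le P(x)\le1$ for every $x\in\{0,1\}^N$, and $P(x)\le\varepsilon$ when $|x|\ge t$. Since $(1-\varepsilon)/2\le1-\sqrt\varepsilon$, it follows that
$$
0\le R(c)\le\varepsilon+(1-\varepsilon)\frac\varepsilon2\le\varepsilon+(1-\sqrt\varepsilon)\sqrt\varepsilon=\sqrt\varepsilon .
$$
As $R$ is even, this holds for all $c\in[-e^{-y},e^{-y}]$.

*It cannot grow quickly.* Because $\deg R\le4T$, the function
$$
g(z)=z^{4T}R\Big(e^{-y}\,\frac{z+z^{-1}}2\Big)
$$
is a polynomial. On the unit circle, $(z+z^{-1})/2$ lies in $[-1,1]$, so $|g(z)|\le\sqrt\varepsilon$ there. Choose $a>0$ with $\cosh a=e^y$. The maximum modulus principle gives
$$
e^{-4Ta}=e^{-4Ta}R(1)=g(e^{-a})\le\sqrt\varepsilon ,
$$
that is, $L\le8Ta$. Finally, $a=y+\ln\big(1+\sqrt{1-e^{-2y}}\,\big)\le y+\sqrt{2y}$. $\square$

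The same proof covers two-sided error $\varepsilon\le1/3$. In that case $R(1)\ge2/3$, so $4Ta\ge L/2-\ln(3/2)\ge L/8$, and the constant 8 becomes 32.

For the algorithm we combine exact search [6] with the randomized search of [5]. The short calculation is included in the appendix.

**Lemma 1.** *For each integer $1\le k\le N$ there is an algorithm $G_k$ with at most $10\sqrt{N/k}$ queries that outputs a solution or "no". It always finds a solution if $|x|=k$. It outputs "no" with probability at most $5/8$ if $|x|\ge k$.*

**Theorem 3.** *With $r=\lceil3L\rceil$, there is a $(t,\varepsilon)$-search that makes at most $30\sqrt N\big(\sqrt{t+r}-\sqrt t\,\big)$ queries.*

**Proof.** Run $G_k$ for $k=t,\dots,\min(t+r-1,N)$. Output a solution if one is found, and "no" otherwise.

If $t\le|x|<t+r$, the round $k=|x|$ is certain to succeed. If $|x|\ge t+r$, there are $r$ independent rounds, and all of them fail with probability at most $(5/8)^r\le e^{-L}=\varepsilon$.

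Since $1/\sqrt k\le3\big(\sqrt{k+1}-\sqrt k\big)$, the costs of the rounds telescope to the stated bound. $\square$

The two bounds match.

**Theorem 4 ([7, Theorem 4]).** *Fix $\eta\in(0,1)$, and let $1\le t\le\lceil\eta N\rceil$ and $2^{-N}\le\varepsilon\le\eta$. Let $T$ be the optimal number of queries for a $(t,\varepsilon)$-test, or for a $(t,\varepsilon)$-search. Then*
$$
T\in\Theta\left(L\sqrt{\frac N{t+L}}\right)
\qquad\text{and}\qquad
L\in\Theta\left(\frac{T^2}N+T\sqrt{\frac tN}\right).
$$

**Proof.** Put $s=(t+L)/N$. Then $s\le2$ and $y\le s/(1-\eta)$, so $y+\sqrt{2y}\le3\sqrt s/(1-\eta)$. Theorem 2 gives
$$
T\ge\frac{1-\eta}{24}\,L\sqrt{\frac N{t+L}} .
$$
This part does not need $\varepsilon\le\eta$. In the other direction, Theorem 3 gives $T\le30r\sqrt{N/(t+r)}$. Here $r\ge L$, and $r\in O(L)$ because $L\ge\ln(1/\eta)$. This proves the first claim.

For the second, let $B=\sqrt N\big(\sqrt{t+L}-\sqrt t\big)$. Then
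$$
B=\frac{L\sqrt N}{\sqrt{t+L}+\sqrt t}\in\Theta\left(L\sqrt{\frac N{t+L}}\right),\tag{2}
$$
so $T\in\Theta(B)$. Squaring $B/\sqrt N+\sqrt t=\sqrt{t+L}$ gives $L=B^2/N+2B\sqrt{t/N}$, and the claim follows. $\square$

## 4 Application of Theorem 4 to amplification

**Proof of Theorem 1.** Put $t=\lceil qN\rceil$. For an input $w$, consider the string $x=(A(w,j))_{j\in S}$. It equals $0^N$ if $f(w)=0$, and it has weight at least $t$ if $f(w)=1$. A query to $x$ is one call to $A$, so every $(t,\varepsilon)$-test gives an amplifier.

Conversely, fix $w$. Every $x$ with $x=0^N$ or $|x|\ge t$ arises from an admissible $A$: put $A(w,j)=x_j$, and let $A$ reject all other inputs. A call to this $A$ costs one query to $x$, so an amplifier run on $w$ is a $(t,\varepsilon)$-test.

By Theorem 4, the optimal number of calls is therefore $\Theta\big(L\sqrt{N/(t+L)}\big)$. Replacing $t$ by $qN$ changes $t+L$ by at most a constant factor, since $0\le t-qN<1$ and $L\ge\ln(1/\eta)$. Equation (2), with $qN$ in place of $t$, now gives (1). $\square$

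In particular, amplification takes $\Theta(\log(1/\varepsilon))$ calls when $q=1/2$, and $\Theta\big(\sqrt{N\log(1/\varepsilon)}\big)$ calls when $q=1/N$.

## A Proof of Lemma 1

The extra qubit used below to tune the angle comes from [6], and the random number of iterations comes from [5].

Let $m$ be the least odd integer with $m\ge3\sqrt{N/k}$. Put $\gamma=(N/k)\sin^2\frac{\pi}{2m}$, so that $\gamma\le\pi^2/36<1/2$. Prepare the state
$$
|\psi\rangle=\frac1{\sqrt N}\sum_j|j\rangle\big(\sqrt{1-\gamma}\,|0\rangle+\sqrt\gamma\,|1\rangle\big).
$$
Call $|j,b\rangle$ *good* if $b=x_j=1$, and *bad* otherwise. The good part of $|\psi\rangle$ has norm $\sin\theta$, where $\theta=\arcsin\sqrt{\gamma|x|/N}$. If $|x|\ge k$, then $\frac\pi{2m}\le\theta\le\frac\pi4$, with equality on the left when $|x|=k$.

A Grover iteration negates the good states and then reflects about $|\psi\rangle$. The negation is one query, with a Hadamard gate on $b$ before and after it. In the plane spanned by the good and bad parts of $|\psi\rangle$, these two reflections compose to a rotation by $2\theta$. Hence a measurement after $i$ iterations gives a bad state with probability $\cos^2((2i+1)\theta)$.

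The algorithm $G_k$ makes two trials, each starting from $|\psi\rangle$, and checks each measured index with one more query. It outputs a solution if it sees one, and "no" otherwise.

1. The first trial uses $i=(m-1)/2$. If $|x|=k$, it gives a bad state with probability $\cos^2(\pi/2)=0$.
2. The second uses a uniformly random $i\in\{0,\dots,m-1\}$. If $|x|\ge k$, then $\sin2\theta\ge\sin(\pi/m)\ge2/m$, so it gives a bad state with probability
$$
\frac1m\sum_{i=0}^{m-1}\cos^2((2i+1)\theta)=\frac12+\frac{\sin4m\theta}{4m\sin2\theta}\le\frac58 .
$$

Each trial makes at most $m\le5\sqrt{N/k}$ queries. $\square$
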